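\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\kR}{\mathcal{R}}
\newcommand{\kF}{\mathcal{F}}
\newcommand{\kI}{\mathcal{I}}
\newcommand{\kK}{\mathcal{K}}
\newcommand{\kL}{\mathcal{L}}
\newcommand{\kM}{\mathcal{M}}
\newcommand{\kU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\title{\bf Shrinking the boundary of the range of a transient random walk: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Asselah and Schapira estimated the probability that the boundary of the range of a simple
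random walk on $\Z^d$, $d\ge3$, falls below its mean by $\eps n$. They also showed that
on this event the path concentrates in a set of nearly minimal capacity.
We give a short proof of these results, common to all dimensions, which uses neither
excursions nor Harnack's inequality. A further paragraph removes the logarithmic loss from
their bound in dimension four.
\newline
MSC 2010 \emph{subject classifications.} Primary 60F10; 60G50.
\end{abstract}

\section{Introduction}

Let $(S_n)_{n\ge0}$ be a simple random walk on $\Z^d$, $d\ge 3$, started at the origin, and let
$\kR_n=\{S_0,\dots,S_n\}$ be its range. For $A\subset\Z^d$, write $|A|$ for its cardinality and
$\partial A$ for the set of points of $A$ having a neighbor outside $A$. This paper is about the event
\[
E_n=E_n(\eps):=\big\{|\partial\kR_n|-\E[|\partial\kR_n|]\le-\eps n\big\}.
\]
We reprove the main results of Asselah and Schapira \cite[Theorems 1.1--1.3]{AS17}, which give
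the cost of $E_n$ and describe the walk conditioned on it.

\paragraph{Deviations of the range.}
The downward deviations of the volume on the scale of its mean occur at speed $n^{1-2/d}$.
The rate function was found by van den Berg, Bolthausen and den Hollander \cite{BBH} for the
Wiener sausage, and by Phetpradap \cite{Phet} for the walk. Their Swiss cheese picture of
the conditioned path has since been studied in \cite{AS18,EP}, and deviations of size $o(n)$
in \cite{AS19}.

\paragraph{Boundary of the range.}
Okada \cite{Ok} proved a law of large numbers for $|\partial\kR_n|$, with a positive limit
\[
\nu_d=\lim_{n\to\infty}\frac1n\,\E[|\partial\kR_n|].
\]
Adding points to a set may increase or decrease its boundary, and for this reason
\cite{AS17} does not follow the method of \cite{BBH}.
Its upper bounds go through a corrector built on a truncated Green's function, the extraction of
separated balls along the path, and a dyadic decomposition tuned to each dimension. Its
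capacity estimate, and the covering estimate behind its lower bound in dimension three, are
proved with excursions and Harnack's inequality.

Several of these steps were improved in \cite{AS19,AS20a}, with a view to smaller deviations
of the volume. The corrector and the dyadic decomposition are still present in \cite{AS19},
and excursion-based covering estimates supply the lower bounds in \cite{AS20a,AS20b}.
For the capacity estimate, a direct proof through Kac's moment formula was found by Asselah,
Schapira and Sousi \cite{ASS}, and we use their argument.

\paragraph{Capacity.}
For a finite set $\Lambda$, the equilibrium measure, the capacity, and the index of \cite{AS17} are
\[
e_\Lambda(x)=\ind_\Lambda(x)\,\pp_x[S_k\notin\Lambda\ \text{for all }k\ge1],\qquad
\capa(\Lambda)=\sum_x e_\Lambda(x),\qquad
\kI_d(\Lambda)=\frac{\capa(\Lambda)}{|\Lambda|^{1-2/d}}.
\]
The index is bounded away from zero, and is of order one for balls.

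\paragraph{Results.}
Let $\ell_n(\Lambda)=|\{0\le k\le n: S_k\in\Lambda\}|$, and define the event
\[
\kL_n(C,\tau,\sigma):=\big\{\exists\Lambda\subset\Z^d:\ \ell_n(\Lambda)\ge\tau,\ \
\kI_d(\Lambda)\le C,\ \ \sigma/C\le|\Lambda|\le C\sigma\big\}.
\]
The three theorems below are those of \cite{AS17}.

\begin{theorem}\label{th3}
Let $d=3$. There are $\alpha\in(0,1)$ and $C,\underline\kappa_3,\bar\kappa_3>0$ such that, for each
$\eps\in(0,\nu_3/2)$,
\begin{equation}\label{path3}
\lim_{n\to\infty}\pp\big[\kL_n(C,\alpha n,n/\eps)\mid E_n\big]=1,
\end{equation}
and for all large $n$,
\begin{equation}\label{dev3}
\exp\big(-\bar\kappa_3\,\eps^{2/3}n^{1/3}\big)\le\pp[E_n]\le
\exp\big(-\underline\kappa_3\,\eps^{2/3}n^{1/3}\big).
\end{equation}
\end{theorem}

\begin{theorem}\label{th5}
Let $d\ge5$. There are $\alpha\in(0,1)$ and $C,\underline\kappa_d,\bar\kappa_d>0$ such that, for each
$\eps\in(0,\nu_d/2)$,
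\begin{equation}\label{path5}
\lim_{n\to\infty}\pp\big[\kL_n(C,\alpha\eps n,\eps n)\mid E_n\big]=1,
\end{equation}
and for all large $n$,
\begin{equation}\label{dev5}
\exp\big(-\bar\kappa_d\,(\eps n)^{1-2/d}\big)\le\pp[E_n]\le
\exp\big(-\underline\kappa_d\,(\eps n)^{1-2/d}\big).
\end{equation}
\end{theorem}

\begin{theorem}\label{th4}
Let $d=4$. For each $\eps\in(0,\nu_4/2)$ there are $\alpha(\eps)\in(0,1)$ and $C(\eps)>0$ such that
\begin{equation}\label{path4}
\lim_{n\to\infty}\pp\big[\kL_n(C(\eps),\alpha(\eps) n,n)\mid E_n\big]=1.
\end{equation}
There are also $\underline\kappa_4,\bar\kappa_4>0$ such that, for each $\eps\in(0,\nu_4/2)$ and all large $n$,
\begin{equation}\label{dev4}
\exp\big(-\bar\kappa_4\,(\eps n)^{1/2}\big)\le\pp[E_n]\le
\exp\Big(-\underline\kappa_4\,\frac{(\eps n)^{1/2}}{|\log\eps|^{1/2}}\Big).
\end{equation}
\end{theorem}

\begin{remark}
The upper bound in \eqref{dev4} holds without the logarithm, and then matches the lower bound.
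This is Proposition~\ref{prop-d4}, which is not needed for the three theorems.
\end{remark}

\begin{remark}
The proofs remain valid for $|\kR_n|$. One replaces $\partial A$ by $A$ everywhere,
and $\nu_d$ becomes the non-return probability. We do not discuss the polymer application of
\cite{AS17}, nor the regime of \cite{AS19} where $\eps$ tends to zero with $n$.
\end{remark}

\paragraph{Sketch of the proof.}
Cut $\Z^d$ into cubes of one mesoscopic size, and let $\Lambda_a$ be the union of those in which the
occupation density is at least $a$. The upper bounds and the path concentration come from
two facts, in which $\delta$ is a fixed multiple of $\eps$.
\begin{enumerate}
\item On $E_n$, the integral $\int_\delta^\infty(a\wedge1)|\Lambda_a|\,da$ is at least of order $\eps n$,
up to a negligible event.
\item The random variable $Z=\sup_{a\ge\delta}a\capa(\Lambda_a)$ has an exponential tail on the
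scale $n^{1-2/d}$.
\end{enumerate}
Since $|\Lambda_a|\le C(Z/a)^{d/(d-2)}$, it only remains to integrate a power of $a$.
The three theorems correspond to the exponent $d/(d-2)$ being larger than, smaller than, or equal to $2$.

To prove the first fact we condition each increment of $|\partial\kR_k|$ on the past $T$ steps earlier.
Conditioning with a lag is taken from \cite[Section 3]{AS17} and \cite[Section 4]{AS19}, where it
is applied to intersections of strands, and the sets $\Lambda_a$ appear in \cite{AS19}.
Applied to single increments, it produces the bounded kernel $\pp[S_T=\cdot\,]$ instead of a
singular Green's function. This is why densities need only be read on one scale.
The second fact is the argument of \cite{ASS} followed by one union bound.

For the lower bounds, observe that two consecutive strands of equal length, seen from their
common endpoint, are independent and have the same law. If both are confined to a cube, convexity
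forces their boundaries to overlap on average, and no covering estimate is needed.
Confinement combined with convexity is a familiar device for self-intersection local times; see
\cite[Section 2.3]{A}.

\medskip
Section~\ref{sec-prel} collects the classical facts we use. The upper bounds are proved in
Section~\ref{sec-up}, the lower bounds in Section~\ref{sec-low}, and the path concentration in
Section~\ref{sec-path}. Section~\ref{sec-d4} contains the improvement in dimension four.

\section{Preliminaries}\label{sec-prel}

\subsection{Notation}
We write $\nu=\nu_d$, $\kR(j,k)=\{S_j,\dots,S_k\}$, $\kF_k=\sigma(S_0,\dots,S_k)$, and
\[
q=\frac d{d-2},\qquad
h_n=\begin{cases}\eps^{2/3}n^{1/3}&\text{if }d=3,\\ (\eps n)^{1-2/d}&\text{if }d\ge4.\end{cases}
\]
The positive constants $c$ and $C$ depend only on $d$, and may change from line to line.
The parameter $\eps\in(0,\nu/2)$ is fixed and $n$ tends to infinity. The terms $o(\cdot)$ and
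$O(\cdot)$, and the meaning of ``$n$ large'', may depend on $\eps$. Note that $h_n$ is a multiple of $n^{1-2/d}$.
A sequence of events is \emph{negligible} if, for every $K$, their probabilities are eventually
smaller than $\exp(-Kn^{1-2/d})$.

Set $r=\lfloor n^{3/(4d)}\rfloor$, and partition $\Z^d$ into the cubes
$Q_z=rz+\{0,\dots,r-1\}^d$, $z\in\Z^d$. Define the densities and their level sets by
\[
\rho_z=\frac{\ell_n(Q_z)}{r^d},\qquad \Lambda_a=\bigcup_{z:\,\rho_z\ge a}Q_z\quad(a>0).
\]
Then
\begin{equation}\label{mass}
a|\Lambda_a|\le\ell_n(\Lambda_a)\le2n.
\end{equation}

\subsection{Increments of the boundary}
For any $A,A'\subset\Z^d$, the definition gives
\begin{equation}\label{subadd}
\partial(A\cup A')\subset\partial A\cup\partial A'.
\end{equation}
For finite $A$, put $F(A)=|\partial(A\cup\{0\})|-|\partial A|$. Adding the origin to $A$ can only change
the status of the origin and of its neighbors. Hence $|F|\le2d$, and $F(A)=F(A\cap B)$ with
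$B=\{x\in\Z^d:\|x\|\le2\}$. The increments of the boundary are
\[
D_k:=|\partial\kR_k|-|\partial\kR_{k-1}|=F(\kR_{k-1}-S_k).
\]
By time reversal, $D_k$ has the law of $F(\kR(1,k)\cap B)$. The sets $\kR(1,k)\cap B$ increase inside
a finite set, so $\E[D_k]$ converges. Therefore
\begin{equation}\label{mean}
\E[D_k]\to\nu,\qquad \E[|\partial\kR_n|]=\nu n+o(n).
\end{equation}
Clearly $\nu\le1$, so that $\eps<1/2$.

\subsection{Classical estimates}
The Azuma--Hoeffding inequality says that a sum of at most $N$ martingale differences, each bounded by $b$ in absolute value,
is at least $t$ with probability at most $\exp(-t^2/(2Nb^2))$.
We also use the Gaussian bound \cite{HSC}
\begin{equation}\label{gauss}
\pp[S_k=x]\le Ck^{-d/2}\exp(-c\|x\|^2/k)\qquad(k\ge1,\ x\in\Z^d).
\end{equation}
For $V\ge0$, let $GV(x)=\E_x[\sum_{k\ge0}V(S_k)]$. The last-exit decomposition
\cite[Proposition 4.6.4]{LL} states that $Ge_\Lambda(x)$ is the probability of visiting $\Lambda$ from $x$.
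Thus $Ge_\Lambda\le1$, with equality on $\Lambda$. By the symmetry of $G$ and \eqref{gauss},
\[
|\Lambda|=\sum_ye_\Lambda(y)\,G\ind_\Lambda(y)
\le\capa(\Lambda)\Big(1+\sum_{k\ge1}1\wedge \frac{C|\Lambda|}{k^{d/2}}\Big)
\le C\capa(\Lambda)|\Lambda|^{2/d},
\]
which is the well-known inequality
\begin{equation}\label{isocap}
|\Lambda|\le C\capa(\Lambda)^q.
\end{equation}
Finally, by the Markov property, for $V\ge0$ and $j\ge1$,
\[
\E\Big[\Big(\sum_{k\ge0}V(S_k)\Big)^j\Big]\le
j!\sum_{k_1\le\dots\le k_j}\E[V(S_{k_1})\cdots V(S_{k_j})]\le j!\,\|GV\|_\infty^j.
\]
Summing over $j$ gives Khas'minskii's lemma \cite{Kh}:
\begin{equation}\label{khas}
\|GV\|_\infty\le\tfrac12\quad\Longrightarrow\quad
\E\Big[\exp\Big(\sum_{k\ge0}V(S_k)\Big)\Big]\le2.
\end{equation}

\section{Upper bounds}\label{sec-up}

\subsection{From the boundary to the level sets}

\begin{proposition}\label{prop-level}
There is $c_0\in(0,1)$, depending only on $d$, such that with $\delta=c_0\eps$, on $E_n$ and outside a
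negligible event,
\begin{equation}\label{level}
\int_\delta^\infty(a\wedge1)\,|\Lambda_a|\,da\ \ge\ 2\delta n.
\end{equation}
\end{proposition}

\begin{proof}
Let $T=r^2$. For $T\le k\le n$, the variable $F(\kR(k-T,k-1)-S_k)$ is independent of $\kF_{k-T}$ and has
the law of $D_T$. It equals $D_k$ unless $S_k\in\kR_{k-T}+B$. Hence
\[
\E[D_k\mid\kF_{k-T}]\ge\E[D_T]-4d\,\pi_k,\qquad\text{where}\quad
\pi_k=\pp[S_k\in\kR_{k-T}+B\mid\kF_{k-T}].
\]
Put $\kM_n=\sum_{k=T}^n(D_k-\E[D_k\mid\kF_{k-T}])$. Summing over $k$ and using \eqref{mean}, we get
\[
|\partial\kR_n|-\E[|\partial\kR_n|]\ \ge\ \kM_n-4d\sum_{k=T}^n\pi_k-o(n).
\]
Sort the terms of $\kM_n$ according to $k$ modulo $T$. Each class consists of at most $n/T$ martingale
differences bounded by $4d$, so
\[
\pp[\kM_n\le-\eps n/4]\le T\exp(-c\eps^2n/T).
\]
This event is negligible because $T\le n^{3/(2d)}$. On $E_n$ and outside it, for $n$ large,
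\begin{equation}\label{pi-large}
\sum_{k=T}^n\pi_k\ge\frac{\eps n}{8d}.
\end{equation}

We now bound this sum path by path. By \eqref{gauss}, there is a summable function
$w(z)=Ce^{-c\|z\|^2}$, with $\|w\|_1\ge1$, such that
\[
\pp_x[S_T\in y+B]\le r^{-d}w(z-z')\qquad\text{for }x\in Q_z,\ y\in Q_{z'}.
\]
The range has at most $r^d(\rho_{z'}\wedge1)$ points in $Q_{z'}$. So if $S_{k-T}\in Q_z$, then
$\pi_k\le\sum_{z'}w(z-z')(\rho_{z'}\wedge1)$, and this happens for at most $r^d\rho_z$ values of $k$.
The function $\phi(s)=s(s\wedge1)$ satisfies
\[
s(s'\wedge1)\le\phi(s\vee s')\le\phi(s)+\phi(s')\qquad\text{and}\qquad\phi(s)\le2\int_0^s(a\wedge1)\,da.
\]
It follows that
\begin{align*}
\sum_{k=T}^n\pi_k&\le r^d\sum_{z,z'}w(z-z')\,\rho_z\,(\rho_{z'}\wedge1)\\
&\le2\|w\|_1\,r^d\sum_z\phi(\rho_z)
\ \le\ 4\|w\|_1\int_0^\infty(a\wedge1)|\Lambda_a|\,da.
\end{align*}
Take $c_0=1/(128\,d\,\|w\|_1)$. By \eqref{pi-large}, the last integral is at least $4\delta n$.
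By \eqref{mass}, the levels $a\le\delta$ contribute at most $2\delta n$ to it.
\end{proof}

\subsection{Capacity of the level sets}
From now on $\delta=c_0\eps$, and
\[
Z:=\sup_{a\ge\delta}\ a\capa(\Lambda_a).
\]

\begin{proposition}\label{prop-cap}
Uniformly in $t>0$, one has $\pp[Z\ge t]\le\exp\big(-2^{-d-1}t+o(n^{1-2/d})\big)$.
\end{proposition}

\begin{proof}
Let $\kU$ be the family of all unions of at most $N=2n/(\delta r^d)$ cubes $Q_z$, each meeting $[-n,n]^d$.
By \eqref{mass}, $\Lambda_a\in\kU$ for every $a\ge\delta$. Since $N=O(n^{1/4})$ and $1-2/d\ge1/3$,
\begin{equation}\label{entropy}
\log|\kU|=O(n^{1/4}\log n)=o(n^{1-2/d}).
\end{equation}
For $\Lambda\in\kU$, average its equilibrium measure over each cube: set
$V_\Lambda(x)=r^{-d}e_\Lambda(Q_z)$ for $x\in Q_z$. Then
$V_\Lambda(x)\le r^{-d}\sum_{\|y\|_\infty<r}e_\Lambda(x+y)$, and $Ge_\Lambda\le1$ yields $GV_\Lambda\le2^d$.
By \eqref{khas},
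\[
\pp\Big[\sum_{k=0}^nV_\Lambda(S_k)\ge t\Big]\le2\exp(-2^{-d-1}t).
\]
On the other hand, when $\Lambda=\Lambda_a$,
\[
\sum_{k=0}^nV_\Lambda(S_k)=\sum_z\rho_z\,e_\Lambda(Q_z)\ge a\capa(\Lambda_a).
\]
Thus $Z\le\max_{\Lambda\in\kU}\sum_{k=0}^nV_\Lambda(S_k)$, and a union bound concludes the proof.
\end{proof}

\subsection{Proof of the upper bounds in \eqref{dev3}, \eqref{dev5} and \eqref{dev4}}
By \eqref{isocap},
\begin{equation}\label{weak}
|\Lambda_a|\le C(Z/a)^q\qquad\text{for all }a\ge\delta.
\end{equation}
We have $q=3$ if $d=3$, $q=2$ if $d=4$, and $1<q<2$ if $d\ge5$. So \eqref{level} implies
\[
2\delta n\le CZ^q\int_\delta^\infty\frac{a\wedge1}{a^q}\,da\le CZ^q\times
\begin{cases}1/\eps&\text{if }d=3,\\ |\log\eps|&\text{if }d=4,\\ 1&\text{if }d\ge5.\end{cases}
\]
In other words, on $E_n$ and outside a negligible event, $Z\ge ch_n$ if $d\ne4$, and
$Z\ge ch_n|\log\eps|^{-1/2}$ if $d=4$. Proposition~\ref{prop-cap} gives the three upper bounds. \qed

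\section{Lower bounds}\label{sec-low}

We first estimate the cost of confining one strand, and check that confinement does not inflate its boundary.

\begin{lemma}\label{lem-conf}
Let $W=\{x\in\Z^d:\|x\|_\infty<L\}$, with $L\ge2$ an integer. Then
\begin{equation}\label{conf}
\pp[\kR_m\subset W]\ge\exp(-Cm/L^2).
\end{equation}
Moreover, when $m$ and $L$ tend to infinity,
\begin{equation}\label{cond-mean}
\E\big[|\partial\kR_m|\ \big|\ \kR_m\subset W\big]\le\nu m+o(m).
\end{equation}
\end{lemma}

\begin{proof}
The function $\psi(x)=\prod_{i=1}^d\cos(\pi x_i/2L)$ is an eigenfunction of the walk with eigenvalue
$\cos(\pi/2L)$, and it vanishes when $\|x\|_\infty=L$. Hence
\[
\pp[\kR_m\subset W]\ge\E\big[\psi(S_m)\ind_{\{\kR_m\subset W\}}\big]=\cos(\pi/2L)^m,
\]
which proves \eqref{conf}. Next, given $\eta>0$, choose $b$ with $\E[|\partial\kR_b|]\le(\nu+\eta)b$.
By \eqref{subadd}, $|\partial\kR_m|$ is at most $b$ plus a sum of $\lfloor m/b\rfloor$ independent copies
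of $|\partial\kR_b|$. By the Azuma--Hoeffding inequality, $\pp[|\partial\kR_m|>(\nu+2\eta)m]$ decays
exponentially in $m$. This decay survives conditioning on an event of probability $e^{-o(m)}$.
Since $|\partial\kR_m|\le m+1$ and $\eta$ is arbitrary, \eqref{cond-mean} follows.
\end{proof}

\paragraph{Proof of the lower bounds in \eqref{dev3}, \eqref{dev5} and \eqref{dev4}.}
As $\eps<\nu/2$, we can pick $\theta\in(0,1)$ with $\eps<\theta\nu/2\le2\eps$. Choose a length $m$ and a
density $\gamma$ as follows:
\[
m=\lfloor n/2\rfloor,\ \ \gamma=\theta\quad\text{if }d=3,\qquad\qquad
m=\lfloor\theta n/2\rfloor,\ \ \gamma=1\quad\text{if }d\ge4.
\]
Take $W$ as in Lemma~\ref{lem-conf}, with $|W|\sim\nu m/\gamma$. In both cases,
\[
\gamma m=\theta n/2+O(1)\qquad\text{and}\qquad m/L^2\le C\gamma^{2/d}m^{1-2/d}\le Ch_n.
\]
The sets $A=\kR(0,m)-S_m$ and $A'=\kR(m,2m)-S_m$ are independent copies of $\kR_m$.
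By \eqref{conf}, the event $\Gamma=\{A\subset W,\ A'\subset W\}$ has probability at least $\exp(-Ch_n)$.

Given $\Gamma$, the sets $A$ and $A'$ are still independent and have the same law. Let
$p(x)=\pp[x\in\partial A\mid\Gamma]$. Using \eqref{subadd}, then $(p(x)-\gamma)^2\ge0$, and then \eqref{cond-mean}, we obtain
\begin{align*}
\E\big[|\partial\kR_{2m}|\ \big|\ \Gamma\big]&\le\sum_{x\in W}\big(2p(x)-p(x)^2\big)\\
&\le2(1-\gamma)\sum_{x\in W}p(x)+\gamma^2|W|\ \le\ (2-\gamma)\nu m+o(n).
\end{align*}
The variable $|\partial\kR(2m,n)|$ is independent of $\Gamma$ and has mean $\nu(n-2m)+o(n)$. By \eqref{subadd} again,
\[
\E\big[|\partial\kR_n|\ \big|\ \Gamma\big]\le\nu n-\gamma\nu m+o(n)=(\nu-\theta\nu/2)\,n+o(n).
\]
Markov's inequality and \eqref{mean} now give
\[
\limsup_{n\to\infty}\pp[E_n^c\mid\Gamma]\le\frac{\nu-\theta\nu/2}{\nu-\eps}<1.
\]
So $\pp[E_n\mid\Gamma]$ stays bounded away from zero. Hence there is $\bar\kappa_d$, depending only on $d$, such that
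for $n$ large,
\begin{equation}\label{lower}
\pp[E_n]\ge\exp(-\bar\kappa_dh_n).
\end{equation}
These are the three lower bounds. \qed

\section{Path concentration}\label{sec-path}

We prove \eqref{path3}, \eqref{path5} and \eqref{path4}, with $\Lambda$ a level set.
By \eqref{lower} and Propositions~\ref{prop-level} and~\ref{prop-cap}, the conditional probability given $E_n$ that
\begin{equation}\label{good}
\text{\eqref{level} holds}\qquad\text{and}\qquad Z\le2^{d+2}\,\bar\kappa_d\,h_n
\end{equation}
tends to one. Assume \eqref{good}; the rest of the argument is deterministic.

We first show that the integral in \eqref{level} is carried by a window of levels $[u,v]$. For $M>1$, set
\[
[u,v]=\begin{cases}[\delta,M\delta]&\text{if }d=3,\\ [\delta,M]&\text{if }d=4,\\
[\delta\vee M^{-1},M]&\text{if }d\ge5.\end{cases}
\]
By \eqref{weak}, $|\Lambda_a|\le Ch_n^q\,a^{-q}$ for $a\ge\delta$, where $h_n^q=\eps^2n$ if $d=3$ and
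$h_n^q=\eps n$ if $d\ge4$. Integrating,
\[
\int_{[\delta,\infty)\setminus[u,v]}(a\wedge1)|\Lambda_a|\,da\le C\delta n\times
\begin{cases}M^{-1}&\text{if }d=3,4,\\ M^{q-2}+M^{1-q}&\text{if }d\ge5.\end{cases}
\]
Fix $M$, depending only on $d$, so that the right-hand side is at most $\delta n$, and let $\Lambda=\Lambda_u$.
The level sets decrease with $a$, so \eqref{level} gives
\[
\delta n\le\int_u^v(a\wedge1)|\Lambda_a|\,da\le v^2|\Lambda|.
\]
Together with \eqref{isocap} and $u\capa(\Lambda)\le Z\le Ch_n$, this yields
\begin{equation}\label{chain}
\frac{\delta n}{v^2}\ \le\ |\Lambda|\ \le\ C\capa(\Lambda)^q\ \le\ C'\Big(\frac{h_n}u\Big)^q,
\end{equation}
with $C'$ depending only on $d$. The two ends of \eqref{chain} are of the same order. Both are of order
$n/\eps$ if $d=3$, and of order $\eps n$ if $d\ge5$, with constants depending only on $d$. If $d=4$, both are of
order $n$, with constants depending on $\eps$.

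Thus $|\Lambda|$ has the required size, and $\kI_d(\Lambda)^q=\capa(\Lambda)^q/|\Lambda|$ is bounded as required.
Finally, $\ell_n(\Lambda)\ge u|\Lambda|\ge u\delta n/v^2$ by \eqref{mass}. This is at least $cn$ if $d=3$,
$c\eps n$ if $d\ge5$, and $c\eps^2n$ if $d=4$. Theorems~\ref{th3}, \ref{th5} and~\ref{th4} are proved. \qed

\section{Removing the logarithm in dimension four}\label{sec-d4}

The logarithm in \eqref{dev4} comes from applying \eqref{weak} to each level separately. One can avoid it by replacing
\eqref{khas} with a spectral bound, of a kind that is standard for self-intersection local times (see \cite{Chen}).
Let $P$ be the transition operator of the walk. We use the Sobolev inequality on $\Z^4$ (see \cite{Var}):
there is $\lambda>0$ such that
\begin{equation}\label{sobolev}
\lambda\|g\|_4^2\le\langle g,(I-P)g\rangle\qquad\text{for all }g\in\ell^2(\Z^4).
\end{equation}

\begin{proposition}\label{prop-d4}
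Let $d=4$. There is $c>0$ such that $\pp[E_n]\le\exp(-c\,(\eps n)^{1/2})$ for each $\eps\in(0,\nu_4/2)$ and all large $n$.
\end{proposition}

\begin{proof}
Let $V\ge0$ be deterministic with $\|V\|_2=1$. By the Cauchy--Schwarz inequality and \eqref{sobolev},
\[
\langle g,Pg\rangle\le\langle g,(1-\lambda V)g\rangle\le\langle g,e^{-\lambda V}g\rangle.
\]
So the symmetric operator $\kK=e^{\lambda V/2}Pe^{\lambda V/2}$ satisfies $\langle g,\kK g\rangle\le\|g\|_2^2$ for all $g$.
Since its entries are nonnegative, its norm on $\ell^2$ is at most one. As $V\le1$, we deduce that
\begin{equation}\label{spectral}
\E\Big[\exp\Big(\lambda\sum_{k=0}^nV(S_k)\Big)\Big]\le e^\lambda\sum_{\|x\|_\infty\le n}\kK^n(0,x)\le e^\lambda(2n+1)^2.
\end{equation}
Now let $f$ be the random function equal to $\rho_z\ind_{\{\rho_z\ge\delta\}}$ on $Q_z$. The integral in \eqref{level} is at most
$\|f\|_2^2/2$. So on $E_n$, outside a negligible event, $V=f/\|f\|_2$ satisfies
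\[
\sum_{k=0}^nV(S_k)=\|f\|_2\ge2\sqrt{\delta n}.
\]
The function $f$ is determined by $\Lambda_\delta\in\kU$ and by the occupation times of at most $N$ cubes.
By \eqref{entropy}, it has at most $|\kU|(n+1)^N=e^{o(\sqrt n)}$ possible values.
A union bound over these values, with \eqref{spectral} and Markov's inequality, concludes the proof.
\end{proof}

\end{document}
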